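\documentclass[12pt,a4paper]{article}

\usepackage[T1]{fontenc}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm,mathtools,enumerate}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\W}{\mathbb{W}}
\newcommand{\V}{\mathbb{V}}
\newcommand{\PT}{{\mathcal{P}_T}}
\newcommand{\Dm}{\mathcal{D}^-}
\newcommand{\one}{\mathbf{1}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bz}{\mathbf{z}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bw}{\mathbf{w}}

\title{A short proof of the functional It\=o formula\\ in Hilbert spaces}
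\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In \cite{R}, Rosestolato proved a path-dependent It\=o formula for Hilbert space-valued It\=o processes by three successive approximations. We derive it from the finite-dimensional It\=o formula by a single passage to the limit. The functional is averaged over a short time interval and evaluated on a finite-dimensional interpolation which runs slightly ahead of the path. The argument needs no continuity in time of the space derivatives. One of the three hypotheses of \cite{R} is thus removed, both from the It\=o formula and from the Clark-Ocone type formula that follows from it.
\end{abstract}

\section{Introduction}

This paper gives a short proof, under weaker assumptions, of the path-dependent It\=o formula in Hilbert spaces of \cite[Theorem~3.8]{R}.

In \cite{Dupire}, Dupire expressed the increments of a non-anticipative functional of a semimartingale through horizontal and vertical derivatives. In \cite{CF10,CF13} his formula is proved in finite dimension by replacing the path with a step function and treating separately the horizontal and the vertical increments. Further proofs and extensions are in \cite{CR,LSS,O}, and in \cite[Appendix~B]{GK} a Hilbert space version is obtained from the finite-dimensional one by projection. In these works the functional is defined on c\`adl\`ag paths. Other formulas are due to Ahn \cite{Ahn}, for smooth functionals on $L^2(0,T)$, and to Chitashvili (see \cite{MT}), for functionals which obey, together with their first derivative, a chain rule along paths of finite variation.

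The setting of \cite{R} is different. Let $H,U$ be separable Hilbert spaces and let
$$
dX_s=b_s\,ds+\Phi_s\,dW_s
$$
be an $H$-valued process driven by a cylindrical Wiener process on $U$. The functional $u(t,\bx)$ is given only on continuous paths. It has a left-sided time derivative and two G\^ateaux derivatives in $\bx$, and these extend to the discontinuous directions $\one_{[t,T]}v$, $v\in H$. No joint continuity of the derivatives in $(t,\bx)$ is assumed. The only proof we know of It\=o's formula under these hypotheses is the original one, which has three stages. Projections of $H$ give a formula for G\^ateaux differentiable functions on a Hilbert space \cite[Proposition~3.12]{R}. Linear interpolation of the path then gives a formula for $f(X_{t\wedge\cdot})$ \cite[Proposition~3.14]{R}. Finally the time variable of $u$ is frozen along a partition, and a right-continuity in time of the space derivatives is used to release it. Each stage has its own passage to the limit in the ordinary and stochastic integrals.

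We apply the finite-dimensional It\=o formula once, to the process
$$
s\mapsto \frac1\delta\int_s^{s+\delta}u\big(r,A_nX_{s\wedge\cdot}\big)\,dr,\qquad \delta=T/n,
$$
and let $n\to\infty$. Here $A_n$ is a finite-rank operator which interpolates the path one step ahead. Two observations make this work. First, $A_nX_{s\wedge\cdot}$ is constant after time $s$. On such a path the left-sided derivative of $u$ is an ordinary derivative in $r$, so time and space need not be treated in separate stages. Second, after exchanging the integrals in $s$ and $r$, the derivatives of $u$ are only compared at one and the same time $r$. Continuity in the path is therefore enough, and the right-continuity hypothesis disappears.

The ingredients themselves are not new. The shifted interpolation and the projections from which $A_n$ is built both come from \cite{R} (see Remark~3.10 and Proposition~3.12 there). The time average is the classical Steklov average, and It\=o formulas with weak regularity in time are known in the non-path-dependent case (see e.g.\ \cite{CiR}). Our contribution is to combine these ingredients in one approximation by means of the two observations above. The proof uses no result of \cite{R} and no other functional It\=o formula.

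\bigskip
Section~\ref{sec:prel} fixes the notation and recalls two classical facts. Section~\ref{sec:ito} contains the formula (Theorem~\ref{th:main}) and its proof. In Section~\ref{sec:appl} we record the consequence for the Clark-Ocone type formula (Corollary~\ref{cor:CO}).

\section{Preliminaries}\label{sec:prel}

\subsection{Notation}

Fix $T>0$, a complete filtered probability space $(\Omega,\mathcal F,\{\mathcal F_t\}_{t\in[0,T]},\mathbb P)$, real separable Hilbert spaces $H,U$, and a cylindrical Wiener process $W$ on $U$. Let $\{e_m\}_m$ be an orthonormal basis of $U$, and let $P_n$ be finite-rank orthogonal projections of $H$ converging strongly to the identity. The space of Hilbert-Schmidt operators from $U$ to $H$ is $L_2(U,H)$.

We set $\W\coloneqq C([0,T],H)$, with the supremum norm $|\cdot|_\infty$. The path $\bx$ stopped at $t$ is $\bx_{t\wedge\cdot}$. A function $u$ on $[0,T]\times\W$ is \emph{non-anticipative} if $u(t,\bx)=u(t,\bx_{t\wedge\cdot})$ for all $(t,\bx)$.

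For a separable Banach space $E$, we write $\mathcal L^p_\PT(C([0,T],E))$ for the continuous adapted $E$-valued processes $Y$ with $\mathbb E|Y|^p_\infty<\infty$. We write $L^p_\PT(E)$ for the predictable ones with $\mathbb E\int_0^T|Y_s|^p\,ds<\infty$.

\subsection{Sequentially continuous derivatives}

Let $\V$ be the linear span of $\W$ and of the paths $\one_{[t,T]}v$, with $t\in[0,T]$ and $v\in H$. As in \cite{R}, it carries the topology $\sigma^s$ given by the seminorms $\bw\mapsto|\int_{[0,T]}\bw\,d\nu|_H$, where $\nu$ ranges over the Radon measures on $[0,T]$.

\begin{definition}
The class $\mathcal G^2_{\sigma^s}(\W,\R)$ consists of the continuous, twice G\^ateaux differentiable functions $f\colon\W\to\R$ such that $\partial f(\bx).\bw$ and $\partial^2f(\bx).(\bw,\bw')$ are jointly continuous in $\bx,\bw,\bw'\in\W$ and have sequentially continuous extensions to $\W\times(\V,\sigma^s)$ and $\W\times(\V,\sigma^s)^2$, respectively.
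\end{definition}

We denote the extensions by the same symbols (they are overlined in \cite{R}). A sequence in $\V$ converges \emph{boundedly} if it is uniformly bounded and converges at every point of $[0,T]$. By dominated convergence, it then converges in $\sigma^s$. Hence, if $\bx_n\to\bx$ in $\W$, and $\bw_n\to\bw$, $\bw'_n\to\bw'$ boundedly in $\V$, then
\begin{equation}\label{eq:seq}
\partial f(\bx_n).\bw_n\to\partial f(\bx).\bw,\qquad
\partial^2f(\bx_n).(\bw_n,\bw'_n)\to\partial^2f(\bx).(\bw,\bw').
\end{equation}
This is the only property of $\sigma^s$ that enters the proof.

\subsection{Two classical facts}

The first is It\=o's formula in a finite-dimensional space $E$ (\cite[Theorem~3.3.6]{KS}; see \cite[Ch.~4]{DPZ} for integrals with respect to $W$). Let $dZ_s=\beta_s\,ds+\Psi_s\,dW_s$ on $[a,c]$, with $\beta\in L^1_\PT(E)$ and $\Psi\in L^2_\PT(L_2(U,E))$. For $F\in C^{1,2}([a,c]\times E)$, almost surely,
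\begin{equation}\label{eq:classical}
\begin{split}
F(c,Z_c)=F(a,Z_a)&+\int_a^c\big(\partial_sF(s,Z_s)+\partial F(s,Z_s).\beta_s\big)\,ds\\
&+\frac12\int_a^c\sum_m\partial^2F(s,Z_s).(\Psi_se_m,\Psi_se_m)\,ds+\int_a^c\partial F(s,Z_s).\Psi_s\,dW_s.
\end{split}
\end{equation}

The second is the one-sided fundamental theorem of calculus. For completeness we include the argument, which is that of \cite[Theorem~7.21]{Rudin}.

\begin{lemma}\label{lem:ftc}
Let $\phi\in C([a,c],\R)$ have a finite left derivative $\phi'_-$ at every point of $(a,c]$, with $\phi'_-\in L^1(a,c)$. Then $\phi(c)-\phi(a)=\int_a^c\phi'_-$.
\end{lemma}

\begin{proof}
Given $\varepsilon>0$, the Vitali-Carath\'eodory theorem \cite[Theorem~2.25]{Rudin} provides a lower semicontinuous $k>\phi'_-$ with $\int_a^ck<\int_a^c\phi'_-+\varepsilon$. The continuous function $r\mapsto\int_a^rk-\phi(r)$ has a strictly positive lower left derivative on $(a,c]$, so it attains its minimum at $a$. Thus $\phi(c)-\phi(a)\le\int_a^c\phi'_-+\varepsilon$. Let $\varepsilon\to0$ and repeat for $-\phi$.
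\end{proof}

\section{The path-dependent It\=o formula}\label{sec:ito}

We use the time derivative introduced in \cite{R}.

\begin{definition}
For a non-anticipative $u\colon[0,T]\times\W\to\R$ and $(t,\bx)\in(0,T)\times\W$, we set
$$
\Dm u(t,\bx)\coloneqq\lim_{h\to0^+}\frac{u(t,\bx_{(t-h)\wedge\cdot})-u(t-h,\bx)}{h}
$$
when the limit exists in $\R$. By convention, $\Dm u\coloneqq0$ for $t\in\{0,T\}$.
\end{definition}

The symbols $\partial u$ and $\partial^2u$ refer to the path variable.

\begin{assumption}\label{ass}
The function $u\colon[0,T]\times\W\to\R$ is continuous and non-anticipative, and the following hold.
\begin{enumerate}[(i)]
\item\label{ass:time} $\Dm u$ exists on $(0,T)\times\W$, and $\Dm u(t,\cdot)$ is continuous for a.e.\ $t$. For every compact $K\subset\W$ there is a constant $M_K$ such that $\sup_{\bx\in K}|\Dm u(t,\bx)|\le M_K$ for a.e.\ $t$.
\item\label{ass:space} $u(t,\cdot)\in\mathcal G^2_{\sigma^s}(\W,\R)$ for every $t\in[0,T]$, and there is a constant $M$ such that, for all $t\in[0,T]$ and $\bx,\bw,\bw'\in\W$,
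$$
|\partial u(t,\bx).\bw|\le M|\bw|_\infty,\qquad
|\partial^2u(t,\bx).(\bw,\bw')|\le M|\bw|_\infty|\bw'|_\infty .
$$
\end{enumerate}
\end{assumption}

These are items (i) and (ii) of \cite[Assumption~3.3]{R}. Item (iii) there requires in addition that, for a.e.\ $t$ and all $\bx\in\W$, $v\in H$, the functions
\begin{equation}\label{eq:extra}
h\mapsto\partial u(t+h,\bx_{t\wedge\cdot}).(\one_{[t,T]}v),\qquad
h\mapsto\partial^2u(t+h,\bx_{t\wedge\cdot}).(\one_{[t,T]}v,\one_{[t,T]}v)
\end{equation}
be right-continuous at $h=0$. We do not assume this, and it does not follow from the rest.

\begin{example}
Let $H=\R$, let $C\subset(0,T)$ be compact, nowhere dense and of positive measure, and let $d(t)\coloneqq\operatorname{dist}(t,C)$. Put $u(t,\bx)\coloneqq d(t)^2\cos(\bx(t)/d(t))$ for $t\notin C$, and $u(t,\bx)\coloneqq0$ for $t\in C$. Then $u$ is continuous and satisfies Assumption~\ref{ass}(\ref{ass:space}). For $t\in C$ we have $\Dm u(t,\cdot)=0$, because $|u(t-h,\cdot)|\le h^2$. For $t\in(0,T)\setminus C$, the function $d$ is affine on a left neighbourhood of $t$, and
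$$
\Dm u(t,\bx)=d'_-(t)\Big(2d(t)\cos\frac{\bx(t)}{d(t)}+\bx(t)\sin\frac{\bx(t)}{d(t)}\Big).
$$
So Assumption~\ref{ass}(\ref{ass:time}) holds too. However, for $t\in C$, $\bx=0$ and $v=1$, the second function in \eqref{eq:extra} equals $0$ at $h=0$ and $-1$ whenever $t+h\notin C$.
\end{example}

For $S\in L_2(U,H)$, the second-order term of the formula is the trace
$$
\mathbf T\big[\partial^2u(t,\bx),\one_{[t,T]}S\big]\coloneqq\sum_m\partial^2u(t,\bx).(\one_{[t,T]}Se_m,\one_{[t,T]}Se_m).
$$
By Lemma~\ref{lem:meas} below, this is $\operatorname{Tr}(S^*QS)$ for an operator $Q$ on $H$ of norm at most $M$. So the series converges absolutely and does not depend on the basis.

Let $b,\hat Y\in\mathcal L^1_\PT(\W)$, $\Phi\in\mathcal L^2_\PT(C([0,T],L_2(U,H)))$, and $\hat t\in[0,T]$. Consider the continuous process
\begin{equation}\label{eq:X}
X_t\coloneqq\hat Y_{\hat t\wedge t}+\int_{\hat t}^{\hat t\vee t}b_s\,ds+\int_{\hat t}^{\hat t\vee t}\Phi_s\,dW_s,\qquad t\in[0,T].
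\end{equation}

\begin{theorem}\label{th:main}
Let $u$ satisfy Assumption~\ref{ass} and let $X$ be given by \eqref{eq:X}. Then
\begin{enumerate}[(i)]
\item $\Dm u(\cdot,X(\omega))\in L^1((0,T),\R)$ for every $\omega\in\Omega$;
\item $\{\partial u(t,X).(\one_{[t,T]}b_t)\}_{t\in[0,T]}\in L^1_\PT(\R)$;
\item $\{\partial u(t,X).(\one_{[t,T]}\Phi_t)\}_{t\in[0,T]}\in L^2_\PT(U^*)$;
\item $\{\mathbf T[\partial^2u(t,X),\one_{[t,T]}\Phi_t]\}_{t\in[0,T]}\in L^1_\PT(\R)$.
\end{enumerate}
Moreover, for every $t\in[\hat t,T]$, almost surely,
\begin{equation}\label{eq:ito}
\begin{split}
u(t,X)=u(\hat t,\hat Y)&+\int_{\hat t}^t\Big(\Dm u(s,X)+\partial u(s,X).(\one_{[s,T]}b_s)\Big)\,ds\\
&+\frac12\int_{\hat t}^t\mathbf T\big[\partial^2u(s,X),\one_{[s,T]}\Phi_s\big]\,ds
+\int_{\hat t}^t\partial u(s,X).(\one_{[s,T]}\Phi_s)\,dW_s .
\end{split}
\end{equation}
\end{theorem}

This is \cite[Theorem~3.8]{R} without the hypothesis on \eqref{eq:extra}. We prepare the proof with three deterministic lemmas.

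\bigskip
For $n\ge1$ let $\delta=\delta_n\coloneqq T/n$. For $j=0,\dots,n$, let $\lambda_j(\xi)\coloneqq(1-|\xi/\delta-j|)^+$ be the hat function centred at $j\delta$, and let $\tau_j\coloneqq((j+1)\delta)\wedge T$ be the \emph{next} point of the grid. For $\bw\in\V$, $s\in[0,T]$ and $v\in H$, define
$$
A_n\bw\coloneqq\sum_{j=0}^n\lambda_j(\cdot)P_n\bw(\tau_j),\qquad
J_n(s)v\coloneqq A_n(\one_{[s,T]}v)=\sum_{j=0}^n\one_{\{s\le\tau_j\}}\lambda_j(\cdot)P_nv .
$$
The range $E_n$ of $A_n$ is a finite-dimensional subspace of $\W$.

\begin{lemma}\label{lem:A}
The operators $A_n$ have the following properties.
\begin{enumerate}[(i)]
\item\label{A:norm} $|A_n\bw|_\infty\le|\bw|_\infty$; in particular $|J_n(s)v|_\infty\le|v|_H$.
\item\label{A:stop} If $\bw$ is constant on $[s,T]$, so is $A_n\bw$.
\item\label{A:unif} If $\bx_n\to\bx$ in $\W$, then $A_n\bx_n\to\bx$ in $\W$.
\item\label{A:step} If $s_n\le r$, $s_n\to r$, and $v_n\to v$ in $H$, then $J_n(s_n)v_n\to\one_{[r,T]}v$ boundedly.
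\end{enumerate}
\end{lemma}

\begin{proof}
The $\lambda_j$ form a partition of unity on $[0,T]$, and $\lambda_j(\xi)>0$ implies $\xi\le\tau_j\le\xi+2\delta$. So $(A_n\bw)(\xi)$ is a convex combination of values of $P_n\bw$ on $[\xi,\xi+2\delta]\cap[0,T]$. This gives (\ref{A:norm}), (\ref{A:stop}), and
$$
|A_n\bx_n-\bx|_\infty\le|\bx_n-\bx|_\infty+\sup_{|\xi-\xi'|\le2\delta}|\bx(\xi)-\bx(\xi')|_H+|P_n\bx-\bx|_\infty .
$$
The right-hand side tends to $0$, as $\bx$ is uniformly continuous with compact range. In (\ref{A:step}), the value at $\xi\ge r$ is $P_nv_n\to v$, and the value at $\xi<r$ is $0$ as soon as $\xi+2\delta<s_n$.
\end{proof}

From now on $u$ satisfies Assumption~\ref{ass}. We handle its three derivatives together, letting $g(t,\bx,\bw)$ stand for any one of
$$
\Dm u(t,\bx),\qquad\partial u(t,\bx).\bw,\qquad\partial^2u(t,\bx).(\bw,\bw).
$$

\begin{lemma}\label{lem:meas}
The function $g$ is Borel on $[0,T]\times\W\times\W$. The function $(t,\bx,v)\mapsto g(t,\bx,\one_{[t,T]}v)$ is Borel on $[0,T]\times\W\times H$ and does not change if $\bx$ is replaced by $\bx_{t\wedge\cdot}$. The maps
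$$
v\mapsto\partial u(t,\bx).(\one_{[t,T]}v),\qquad
(v,v')\mapsto\partial^2u(t,\bx).(\one_{[t,T]}v,\one_{[t,T]}v')
$$
are linear and bilinear, respectively, with norm at most $M$.
\end{lemma}

\begin{proof}
For $\bw\in\W$, the function $g$ is obtained from the continuous function $u$ by one or two pointwise limits of difference quotients, so it is Borel. It does not change if $\bx$ is replaced by $\bx_{t\wedge\cdot}$, because $u(s,\bx+\by)=u(s,\bx_{t\wedge\cdot}+\by)$ for $s\le t$ and $\by\in\W$. Now $J_n(t)v\in\W$ is Borel in $(t,v)$, linear in $v$, and of norm at most $|v|_H$. So all the claims hold with $J_n(t)$ in place of $\one_{[t,T]}$. They pass to the limit by Lemma~\ref{lem:A}(\ref{A:step}) and \eqref{eq:seq}.
\end{proof}

Fix $t<T$ and consider only those $n$ for which $t+\delta<T$. Define
$$
u_n(s,\bz)\coloneqq\frac1\delta\int_s^{s+\delta}u(r,\bz)\,dr,\qquad(s,\bz)\in[0,t]\times E_n .
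$$
The next lemma is the core of the argument.

\begin{lemma}\label{lem:key}
We have $u_n\in C^{1,2}([0,t]\times E_n)$, and $\partial u_n$, $\partial^2u_n$ obey the bounds in Assumption~\ref{ass}(\ref{ass:space}). Given $\bx,\bv\in\W$, let $\bz^n_s\coloneqq A_n\bx_{s\wedge\cdot}$ and $\bw^n_s\coloneqq J_n(s)\bv(s)$. Then, as functions of $s$,
\begin{align*}
\partial_su_n(s,\bz^n_s)&\to\Dm u(s,\bx),\\
\partial u_n(s,\bz^n_s).\bw^n_s&\to\partial u(s,\bx).(\one_{[s,T]}\bv(s)),\\
\partial^2u_n(s,\bz^n_s).(\bw^n_s,\bw^n_s)&\to\partial^2u(s,\bx).(\one_{[s,T]}\bv(s),\one_{[s,T]}\bv(s))
\end{align*}
in $L^2(0,t)$. Here $\partial_s$ is the partial derivative in the first argument.
\end{lemma}

\begin{proof}
The derivative $\partial_su_n(s,\bz)=\delta^{-1}(u(s+\delta,\bz)-u(s,\bz))$ is continuous. By Assumption~\ref{ass}(\ref{ass:space}) we may differentiate twice in $\bz$ under the integral. So $\partial u_n$ and $\partial^2u_n$ are the averages of $\partial u$ and $\partial^2u$ over $[s,s+\delta]$ and obey the same bounds. In fixed directions, these averages are continuous in $\bz$ by dominated convergence, and Lipschitz in $s$ uniformly in $\bz$. Hence $u_n\in C^{1,2}$.

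By Lemma~\ref{lem:A}(\ref{A:stop}), the path $\bz^n_s$ is constant on $[s,T]$. Thus, for $r\in(s,T)$, it is unchanged by stopping at $r-h$ for small $h$, and $\Dm u(r,\bz^n_s)$ is the ordinary left derivative of $u(\cdot,\bz^n_s)$ at $r$. This derivative is essentially bounded by Assumption~\ref{ass}(\ref{ass:time}). By Lemma~\ref{lem:ftc}, $\partial_su_n(s,\bz^n_s)$ is its average over $[s,s+\delta]$. The three claims therefore have the common form
\begin{equation}\label{eq:claim}
\int_0^1g(s+\theta\delta,\bz^n_s,\bw^n_s)\,d\theta\ \longrightarrow\ \gamma(s)\coloneqq g\big(s,\bx_{s\wedge\cdot},\one_{[s,T]}\bv(s)\big)\quad\text{in }L^2(0,t).
\end{equation}

The set $K\coloneqq\{\bz^n_s,\ \bx_{s\wedge\cdot}\colon n\ge1,\ s\in[0,T]\}$ is compact in $\W$, by Lemma~\ref{lem:A}(\ref{A:unif}) and the continuity of $s\mapsto\bx_{s\wedge\cdot}$. Also $|\bw^n_s|_\infty\le|\bv|_\infty$. By Assumption~\ref{ass} and Lemma~\ref{lem:meas}, there is thus a constant which, for a.e.\ $r$, bounds $|\gamma(r)|$ and $\sup_{n,s}|g(r,\bz^n_s,\bw^n_s)|$.

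For fixed $r\in(0,T)$ and $\theta\in[0,1]$, Lemma~\ref{lem:A}(\ref{A:unif}),(\ref{A:step}) gives
$$
\bz^n_{r-\theta\delta}\to\bx_{r\wedge\cdot}\ \text{ in }\W,\qquad
\bw^n_{r-\theta\delta}\to\one_{[r,T]}\bv(r)\ \text{ boundedly}.
$$
Hence $g(r,\bz^n_{r-\theta\delta},\bw^n_{r-\theta\delta})\to\gamma(r)$ for a.e.\ $r$ and every $\theta$, by \eqref{eq:seq} or by the continuity of $\Dm u(r,\cdot)$. Jensen's inequality, the substitution $r=s+\theta\delta$, and bounded convergence now yield
\begin{multline*}
\int_0^t\Big|\int_0^1\big(g(s+\theta\delta,\bz^n_s,\bw^n_s)-\gamma(s+\theta\delta)\big)\,d\theta\Big|^2ds\\
\le\int_0^1\!\int_{\theta\delta}^{t+\theta\delta}\big|g(r,\bz^n_{r-\theta\delta},\bw^n_{r-\theta\delta})-\gamma(r)\big|^2\,dr\,d\theta\longrightarrow0 .
\end{multline*}
Finally, the uniformly bounded averages $\int_0^1\gamma(s+\theta\delta)\,d\theta$ converge to $\gamma(s)$ for a.e.\ $s$, by Lebesgue's differentiation theorem, hence in $L^2(0,t)$. This proves \eqref{eq:claim}.
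\end{proof}

\begin{proof}[\textbf{Proof of Theorem~\ref{th:main}}]
\emph{\underline{Step 1.} The integrands.}
Item (i) follows from Lemma~\ref{lem:meas} and Assumption~\ref{ass}(\ref{ass:time}) with $K=\{X(\omega)\}$. The $\W$-valued process $\{X_{t\wedge\cdot}\}_t$ is continuous, and it is adapted because the evaluations generate the Borel $\sigma$-algebra of $\W$. So it is predictable, as are $b$ and $\Phi$. By Lemma~\ref{lem:meas}, the process in (ii), the coordinates of the process in (iii), and the terms of the series in (iv) are Borel functions of $(t,X_{t\wedge\cdot},b_t,\Phi_t)$. The three processes are therefore predictable. By the same lemma their norms are at most $M|b_t|_H$, $M|\Phi_t|_{L_2(U,H)}$, and $M|\Phi_t|^2_{L_2(U,H)}$, respectively. This proves (ii)--(iv).

\smallskip
\emph{\underline{Step 2.} The classical formula.}
Both sides of \eqref{eq:ito} have continuous paths, and the case $\hat t=T$ is trivial, so we may assume $\hat t\le t<T$. Let
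$$
Z^n_s\coloneqq A_nX_{s\wedge\cdot}=\sum_{j=0}^n\lambda_j(\cdot)P_nX_{s\wedge\tau_j}\in E_n .
$$
On $[\hat t,T]$ we have $dX_{s\wedge\tau_j}=\one_{\{s\le\tau_j\}}(b_s\,ds+\Phi_s\,dW_s)$. Hence
$$
dZ^n_s=b^n_s\,ds+\Phi^n_s\,dW_s,\qquad b^n_s\coloneqq J_n(s)b_s,\quad\Phi^n_s\coloneqq J_n(s)\Phi_s .
$$
Since $u_n\in C^{1,2}$, formula \eqref{eq:classical} gives
\begin{equation}\label{eq:iton}
\begin{split}
u_n(t,Z^n_t)={}&u_n(\hat t,Z^n_{\hat t})+\int_{\hat t}^t\big(\partial_su_n(s,Z^n_s)+\partial u_n(s,Z^n_s).b^n_s\big)\,ds\\
&+\frac12\sum_m\int_{\hat t}^t\partial^2u_n(s,Z^n_s).(\Phi^n_se_m,\Phi^n_se_m)\,ds
+\int_{\hat t}^t\partial u_n(s,Z^n_s).\Phi^n_s\,dW_s .
\end{split}
\end{equation}

\smallskip
\emph{\underline{Step 3.} The limit.}
Fix $\omega$. By Lemma~\ref{lem:A}(\ref{A:unif}) and the continuity and non-anticipativity of $u$, we have $u_n(t,Z^n_t)\to u(t,X)$ and $u_n(\hat t,Z^n_{\hat t})\to u(\hat t,\hat Y)$. Apply Lemma~\ref{lem:key} with $\bx=X(\omega)$, first with $\bv=b(\omega)$ and then with $\bv=\Phi(\omega)e_m$. It shows that the first integral in \eqref{eq:iton} and each term of the series converge to their counterparts in \eqref{eq:ito}. It also shows that, for each $m$,
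$$
R_{n,m}\coloneqq\int_{\hat t}^t\big|\partial u_n(s,Z^n_s).(\Phi^n_se_m)-\partial u(s,X).(\one_{[s,T]}\Phi_se_m)\big|^2ds\longrightarrow0 .
$$
Put $a_m\coloneqq\int_0^T|\Phi_se_m|_H^2\,ds$. Then $\sum_ma_m$ is finite for every $\omega$ and has finite expectation. The $m$-th term of the series in \eqref{eq:iton} is bounded by $Ma_m$, so we may pass to the limit under the sum. Likewise $R_{n,m}\le4M^2a_m$, so $\mathbb E\sum_mR_{n,m}\to0$ by dominated convergence. By It\=o's isometry, the stochastic integral in \eqref{eq:iton} converges in $L^2(\Omega)$ to the one in \eqref{eq:ito}. Every term of \eqref{eq:iton} thus converges in probability to the corresponding term of \eqref{eq:ito}, which proves the formula.
\end{proof}

\section{Application to path-dependent Kolmogorov equations}\label{sec:appl}

We now let $b\colon[0,T]\times\W\to H$ and $\Phi\colon[0,T]\times\W\to L_2(U,H)$ be continuous and non-anticipative, and Lipschitz with linear growth in the path, uniformly in time. For $\hat t\in[0,T]$ and $\hat Y\in\mathcal L^p_\PT(\W)$, $p>2$, let $X^{\hat t,\hat Y}\in\mathcal L^p_\PT(\W)$ be the solution of
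$$
dX_s=b(s,X)\,ds+\Phi(s,X)\,dW_s\quad\text{on }[\hat t,T],\qquad X_{\hat t\wedge\cdot}=\hat Y_{\hat t\wedge\cdot}.
$$
For a Lipschitz function $f\colon\W\to\R$, set $\varphi(t,\bx)\coloneqq\mathbb E[f(X^{t,\bx})]$. This function is continuous and non-anticipative \cite[Section~4]{R}. By \cite[Theorem~4.2]{R}, if $\varphi$ satisfies Assumption~\ref{ass}(\ref{ass:space}), then it also satisfies Assumption~\ref{ass}(\ref{ass:time}) and, on $(0,T)\times\W$,
\begin{equation}\label{eq:kolm}
\Dm\varphi(t,\bx)+\partial\varphi(t,\bx).(\one_{[t,T]}b(t,\bx))+\frac12\mathbf T\big[\partial^2\varphi(t,\bx),\one_{[t,T]}\Phi(t,\bx)\big]=0 .
\end{equation}
The Clark-Ocone type formula of \cite[Corollary~4.3]{R} asks in addition for the right-continuity of \eqref{eq:extra}. That requirement can now be dropped.

\begin{corollary}\label{cor:CO}
Let $\varphi$ satisfy Assumption~\ref{ass}(\ref{ass:space}) and let $X=X^{\hat t,\hat Y}$. Then, for every $t\in[\hat t,T]$, almost surely,
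$$
\varphi(t,X)=\varphi(\hat t,\hat Y)+\int_{\hat t}^t\partial\varphi(s,X).(\one_{[s,T]}\Phi(s,X))\,dW_s .
$$
\end{corollary}

\begin{proof}
The processes $b(\cdot,X)$ and $\Phi(\cdot,X)$ are continuous and adapted, and their suprema have finite $p$-th moments. So Theorem~\ref{th:main} applies to $\varphi$ and $X$. By \eqref{eq:kolm}, the integrals in $ds$ cancel.
\end{proof}

\end{document}
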